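# NORM CLOSED FIELDS AND THE PROPERTIES $C_i^q$ OF KATO AND KUZUMAKI

Claude

*Autonomous unpublished manuscript*

MR Classification: 12G10, 12E30, 16K20, 19D45

## Introduction

A. BACKGROUND. Kato and Kuzumaki proposed to read the cohomological dimension of a field from the arithmetic of hypersurfaces of small degree. They did so by replacing rational points with norms in Milnor $K$-theory.

Let $X$ be a scheme of finite type over a field $L$ and let $q\ge0$. The **$q$th norm group** $N_q(X/L)$ is the subgroup of $K^M_q(L)$ generated by the groups $N_{E/L}(K^M_q(E))$, where $E$ ranges over the finite extensions of $L$ with $X(E)\ne\emptyset$. For example, $N_0(X/L)=\mathbb Z$ means that $X$ has a zero-cycle of degree $1$.

A field $K$ **has property $C_i^q$** if $N_q(X/L)=K_q^M(L)$ for every finite extension $L$ of $K$ and every hypersurface $X\subseteq\mathbb P^n_L$ of degree $d$ with $d^i\le n$. All fields in this work have characteristic $0$.

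CONJECTURE ([KaK]): *For each field $K$ and each $n\ge0$, the properties*

$$(1)\qquad\qquad C_0^n,\quad C_1^{n-1},\quad\ldots,\quad C_{n-1}^1,\quad C_n^0$$

*are equivalent to each other and to the inequality $\mathrm{cd}(K)\le n$.*

The first property in (1) is indeed equivalent to $\mathrm{cd}(K)\le n$, by [KaK] and the norm residue theorem [Voe]. It does not imply the others. Merkurjev [Mer] constructed fields of cohomological dimension $2$ which are not $C_2^0$. Colliot-Thélène and Madore [CoM] constructed a field $k$ of cohomological dimension $1$ which is not $C_1^0$.

On the positive side, Wittenberg [Wit] proved $C_1^1$ for $p$-adic fields and for totally imaginary number fields. Izquierdo [Izq] proved all properties in (1) for function fields of $n$ variables over $\mathbb C$. Gambardella and Kartas [GaK] established transfer principles for valued fields. Izquierdo and Lucchini Arteche [IzL] showed that $C_1^q$ becomes equivalent to $\mathrm{cd}(K)\le q+1$ once hypersurfaces are replaced by homogeneous spaces.

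The two counterexamples concern the relation between cohomology and hypersurfaces. As far as we know, the part of the conjecture which concerns hypersurfaces alone has remained open.

QUESTION: Are the properties $C_1^{n-1},\ldots,C_n^0$ equivalent to each other? In particular, does $C_1^1$ imply $C_2^0$?

The known examples do not decide this. The field $k((u))$, with $k$ as in [CoM], has cohomological dimension $2$ but is neither $C_1^1$ nor $C_2^0$. For the same reason, one cannot deduce $C_1^1$ for Merkurjev's fields from their cohomological dimension. A positive answer, combined with [Wit], would give a zero-cycle of degree $1$ on every hypersurface defined by a form of degree $d$ in more than $d^2$ variables over a $p$-adic field or a totally imaginary number field.

We answer the question negatively for every $n\ge2$: no two of the properties (1) are equivalent.

B. RESULTS. Our fields satisfy much more than $C_1^q$, and they violate $C_j^{q-1}$ for all $j$ simultaneously.

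MAIN THEOREM:

(a) *Every field has a regular index preserving extension which is norm closed.*

(b) *For each $q\ge1$ there are a field $K^{(q)}$ of cohomological dimension $q+1$ and nonzero elements $c_0,c_1,c_2,\ldots$ of $K^{(q)}$ with the following properties. The field $K^{(q)}$ is strongly $C_1^q$, hence $C_i^q$ for all $i\ge1$. For all $d\ge2$ and $n\ge1$, the hypersurface*

$$X_{d,n}\colon\quad c_0Y_0^d+\cdots+c_nY_n^d=0$$

*is such that $K^M_{q-1}(K^{(q)})/N_{q-1}(X_{d,n}/K^{(q)})$ maps onto $\mathbb Z/d\mathbb Z$. In particular, $K^{(q)}$ is not $C_j^r$ for any $j\ge0$ and $r<q$.*

(c) *If $0\le i<j\le n$, then $C_i^{n-i}$ does not imply $C_j^{n-j}$.*

The terms have the following meaning.

A field $K$ is **norm closed** if $N_1(X/L)=L^\times$ for every finite extension $L$ of $K$ and every absolutely irreducible variety $X$ over $L$. This is the analog of the PAC property in which norms take the place of points.

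An extension $F'/F$ is **index preserving** if $\mathrm{ind}(D_{F'})=\mathrm{ind}(D)$ for every central simple $F$-algebra $D$.

Following [Wit], a field $K$ is **strongly $C_1^q$** if $\chi(X,\mathcal F)$ annihilates $K_q^M(L)/N_q(X/L)$ for every finite extension $L$ of $K$, every proper $L$-scheme $X$, and every coherent sheaf $\mathcal F$ on $X$. A hypersurface $X\subseteq\mathbb P^n_L$ of degree $d\le n$ has $\chi(X,\mathcal O_X)=1$, so such a field is $C_1^q$.

The case $i=0$ of (c) essentially goes back to [Mer] and [CoM]; the cases $i\ge1$ are new. We make no claim about the implications in the opposite direction. One of them, $C_n^0\Rightarrow C_0^n$, would answer Serre's question whether a $C_n$ field has cohomological dimension at most $n$.

We now outline the proof. As in [Mer], we build a tower of function fields along which division algebras remain division algebras. The new difficulty is that we must make a given element $a$ a product of norms from an *arbitrary* absolutely irreducible variety $X$. We cannot adjoin a point of $X$, because that may lower indices.

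Instead, we adjoin independent variables and find over the resulting field linearly disjoint Galois extensions $E_1,\ldots,E_m$, each with a point of $X$. Then we adjoin a generic solution of

$$(2)\qquad\qquad N_{E_1}(x_1)\cdots N_{E_m}(x_m)=a.$$

Equation (2) defines a torsor under a torus with character lattice $M$. Three facts show that its function field preserves indices when $m$ is large:

(3a) A drop of the index at a prime $p$ can only come from $p$-subgroups $H$ of the Galois group $G$ with $H^1(H,M)\ne0$, and it is offset by the $p$-part of $(G:H)$ (Proposition 2.2).

(3b) For such $H$, the $p$-part of $(G:H)$ tends to infinity with $m$ (Lemma 3.2).

(3c) The drop to be offset is bounded independently of $m$ and of the algebra (Lemma 4.1).

The use of $K_0$ to control indices is due to Schofield and Van den Bergh [ScV] and to Merkurjev [Mer]. Proposition 2.2 is close to the computation of the $K$-theory of toric varieties by Merkurjev and Panin [MeP]. We prove it directly, with a variant of the homogeneous coordinate ring of [Cox]. Equations of type (2) for linearly disjoint extensions are familiar from the multinorm principle [PoR]. The passage from $q=1$ to arbitrary $q$ uses a transfer theorem of Wittenberg.

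## 1. Norm Groups and Indices

This section fixes notation and collects standard facts. A **variety** is a separated integral scheme of finite type over a field. It is **absolutely irreducible** if it is geometrically integral. We write $v_p$ for the $p$-adic valuation of $\mathbb Z$.

*Remark 1.1: Formal properties of norm groups.* Let $X$ be a scheme of finite type over $L$.

(a) Let $L'/L$ be a finite extension and $Y$ an $L'$-scheme of finite type which admits an $L$-morphism to $X$. Transitivity of the norm gives $N_{L'/L}(N_q(Y/L'))\subseteq N_q(X/L)$.

(b) If $N_q(X/L)=K_q^M(L)$, then the projection formula gives $N_r(X/L)=K_r^M(L)$ for all $r\ge q$. Consequently, $C_i^q$ implies $C_j^r$ whenever $j\ge i$ and $r\ge q$.

(c) For every field extension $L'/L$ we have $N_1(X/L)\subseteq N_1(X_{L'}/L')$. Indeed, if $E/L$ is finite and $X(E)\ne\emptyset$, then $E\otimes_LL'$ is a product of fields over each of which $X$ has a point. ∎

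*Remark 1.2: Indices.* Let $D$ be a central simple $F$-algebra. See [GiS, Chapters 2 and 4] for (a) and (b).

(a) A simple $D$-module has dimension $\deg(D)\,\mathrm{ind}(D)$ over $F$. The dimension of each finitely generated left or right $D$-module is a multiple of this number.

(b) For each extension $E/F$, $\mathrm{ind}(D_E)$ divides $\mathrm{ind}(D)$. If $E/F$ is finite, then $\mathrm{ind}(D)$ divides $[E:F]\,\mathrm{ind}(D_E)$.

(c) An extension $F'/F$ is index preserving if and only if $\Delta\otimes_FF'$ has no zero divisors for each finite dimensional central division algebra $\Delta$ over $F$. Hence, the property passes to subextensions, to towers, and to unions of chains.

(d) The extension $F((u))/F$ is index preserving, because $\Delta\otimes_FF((u))=\Delta((u))$. If an $F$-variety $Z$ has a smooth $F$-rational point, then $F(Z)$ embeds over $F$ into $F((u_1))\cdots((u_n))$ with $n=\dim(Z)$. Thus, $F(Z)/F$ is index preserving. ∎

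LEMMA 1.3: *Let $X$ be a projective scheme over a field $k$, let $F=k((u))$, and let $q\ge1$. Then the residue map induces an epimorphism*

$$K^M_q(F)/N_q(X_F/F)\longrightarrow K^M_{q-1}(k)/N_{q-1}(X/k).$$

*Proof:* The residue map $\partial_F\colon K_q^M(F)\to K^M_{q-1}(k)$ is surjective. Let $E$ be a finite extension of $F$ with $X(E)\ne\emptyset$ and let $\bar E$ be its residue field. Since $X$ is projective over $k$, reduction gives a point in $X(\bar E)$. By [GiS, Prop. 7.4.1], $\partial_F\circ N_{E/F}=N_{\bar E/k}\circ\partial_E$. Hence, $\partial_F$ maps $N_q(X_F/F)$ into $N_{q-1}(X/k)$. ∎

## 2. Twisted Laurent Rings

We bound from below the index of an algebra over the function field of a torsor under a torus. It is convenient to work with the coordinate ring of the torsor over a splitting field.

*Setup 2.1:* Let $\hat B/B$ be a finite Galois extension with group $G$. Let $M$ be a free $\mathbb Z$-module of finite rank on which $G$ acts. Let $R=\bigoplus_{\mu\in M}R_\mu$ be a commutative $M$-graded ring subject to two conditions:

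(1a) $R_0=\hat B$, and each $R_\mu$ contains a unit of $R$.

(1b) $G$ acts on the ring $R$, this action extends the one on $\hat B$, and $gR_\mu=R_{g\mu}$ for all $g\in G$ and $\mu\in M$.

By (1a), $R$ is a ring of Laurent polynomials over $\hat B$. Let $Q$ be its quotient field and put $B'=Q^G$. Galois descent gives $Q=B'\otimes_B\hat B$. Since $Q/\hat B$ is purely transcendental, $B'/B$ is regular. ∎

PROPOSITION 2.2: *In Setup 2.1, let $p$ be a prime number and $c$ an integer. Suppose $v_p(G:H)\ge c$ for every $p$-subgroup $H$ of $G$ with $H^1(H,M)\ne0$. Then every central simple $B$-algebra $D$ satisfies*

$$(2)\qquad v_p(\mathrm{ind}\,D_{B'})\ \ge\ \min\big(v_p(\mathrm{ind}\,D),\ c+v_p(\mathrm{ind}\,D_{\hat B})\big).$$

*Proof:* Denote the right hand side of (2) by $e$. We turn a simple $D_{B'}$-module into a graded module over a polynomial ring and compute its rank at the origin.

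PART A: *A polynomial ring.* Choose a basis $f_1,\ldots,f_k$ of $\mathrm{Hom}(M,\mathbb Z)$. Let $\Lambda=G\times\{1,\ldots,k\}$, with $G$ acting by left multiplication on the first factor. Let $P$ be the permutation module with basis $(\varepsilon_\lambda)_{\lambda\in\Lambda}$. Then

$$\iota(\mu)=\sum_{(g,i)\in\Lambda}f_i(g^{-1}\mu)\,\varepsilon_{(g,i)}$$

defines an injective $G$-homomorphism $\iota\colon M\to P$.

Consider the group ring $Q[P]=\bigoplus_{u\in P}Qz^u$ and put $z_\lambda=z^{\varepsilon_\lambda}$. This ring is graded by $P$, with $Q$ in degree $0$. The group $G$ acts on it by $g(bz^u)=g(b)z^{gu}$. Define two graded $G$-stable subrings:

$$R'=\bigoplus_{\mu\in M}R_\mu z^{\iota(\mu)},\qquad S=R'[z_\lambda\mid\lambda\in\Lambda].$$

The rule $rz^u\mapsto rz^{u+\iota(\mu)}$, for $r\in R_\mu$, defines a ring automorphism of $R[P]$. It maps $R$ onto $R'$ and fixes each $z_\lambda$. Hence, $S$ is a polynomial ring in the $z_\lambda$ over $R'\cong R$, and the quotient field of $S$ is $Q(\mathbf z)=Q(z_\lambda\mid\lambda\in\Lambda)$.

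Since $\iota$ is injective, the homogeneous component of $R'$ of degree $u$ is zero if $u\notin\iota(M)$, and is spanned over $\hat B$ by a unit if $u\in\iota(M)$.

PART B: *A graded module.* Let $V$ be a simple left $D_{B'}$-module and put $U=V\otimes_{B'}Q$. The algebra $D$ acts on the first factor and $G$ acts on the second, so the two actions commute.

Choose a $B'$-basis $w_1,\ldots,w_n$ of $V$. Let $U_0$ be the $\hat B$-span of $Dw_1+\cdots+Dw_n$ in $U$. It has finite dimension over $\hat B$, is stable under $D$ and $G$, and spans $U$ over $Q$.

Let $W$ be the $S$-submodule of $U\otimes_QQ[P]$ generated by $U_0$. It is finitely generated, $P$-graded, and stable under $D$ and $G$. It is contained in the vector space $U\otimes_QQ(\mathbf z)$ and spans it. Therefore, by Remark 1.2(a),

$$(3)\qquad\qquad\mathrm{rank}_S(W)=\dim_{B'}(V)=\deg(D)\,\mathrm{ind}(D_{B'}).$$

Form the Koszul complex $\bigwedge^\bullet P\otimes_{\mathbb Z}W$ of $W$ with respect to the $z_\lambda$. For homogeneous $w\in W$, give $\varepsilon_{\lambda_1}\wedge\cdots\wedge\varepsilon_{\lambda_i}\otimes w$ the degree $\varepsilon_{\lambda_1}+\cdots+\varepsilon_{\lambda_i}+\deg(w)$. Let $G$ act diagonally. The differential preserves degrees and commutes with $D$ and $G$.

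The homology groups of this complex are $T_i=\mathrm{Tor}_i^S(S/\mathfrak p,W)$, where $\mathfrak p$ is the ideal generated by the $z_\lambda$. They are finitely generated graded modules over $S/\mathfrak p=R'$. The local ring $S_{\mathfrak p}$ is regular, and its residue field is the quotient field of $R'$. A finite free resolution of $W_{\mathfrak p}$ therefore gives

$$(4)\qquad\qquad\mathrm{rank}_S(W)=\sum_i(-1)^i\,\mathrm{rank}_{R'}(T_i).$$

PART C: *The ranks of the $T_i$.* Fix $i$ and write $T=T_i=\bigoplus_{u\in P}T(u)$. Each $T(u)$ is a $D_{\hat B}$-module. Each $g\in G$ maps $T(u)$ semilinearly and bijectively onto $T(gu)$, and commutes with $D$.

Let $\gamma\in P/\iota(M)$ and $u\in\gamma$. By the last paragraph of Part A,

$$\bigoplus_{u'\in\gamma}T(u')\cong R'\otimes_{\hat B}T(u).$$

Hence, $n(\gamma)=\dim_{\hat B}T(u)$ depends only on $\gamma$. Since $T$ is finitely generated, the numbers $n(\gamma)$ are finite, almost all of them vanish, and $\mathrm{rank}_{R'}(T)=\sum_\gamma n(\gamma)$.

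Let $G_p$ be a $p$-Sylow subgroup of $G$. The function $n$ is constant on $G_p$-orbits. Consider $\gamma\in P/\iota(M)$ and let $H$ be its stabilizer in $G_p$. The orbit of $\gamma$ contributes $(G_p:H)\,n(\gamma)$ to the rank. We claim that

$$(5)\qquad\qquad v_p\big((G_p:H)\,n(\gamma)\big)\ \ge\ v_p(\deg D)+e.$$

Note that $v_p(G_p:H)=v_p(G:H)$.

CASE C1: $H^1(H,M)=0$. Then $P^H\to(P/\iota(M))^H$ is surjective, so we may choose $u\in\gamma$ fixed by $H$. Thus, $H$ acts semilinearly on $T(u)$. Put $B_H=\hat B^H$. By Galois descent, $T(u)^H$ is a $D_{B_H}$-module of dimension $n(\gamma)$ over $B_H$. Hence, $\deg(D)\,\mathrm{ind}(D_{B_H})$ divides $n(\gamma)$. By Remark 1.2(b), $\mathrm{ind}(D)$ divides $(G:H)\,\mathrm{ind}(D_{B_H})$. This gives (5).

CASE C2: $H^1(H,M)\ne0$. Then $v_p(G:H)\ge c$. Moreover, $\deg(D)\,\mathrm{ind}(D_{\hat B})$ divides $n(\gamma)$, because $T(u)$ is a $D_{\hat B}$-module. Again (5) follows.

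Summing over the orbits, we get $v_p(\mathrm{rank}_{R'}T_i)\ge v_p(\deg D)+e$ for each $i$. Now (2) follows from (3) and (4). ∎

## 3. Products of Norms

We apply Proposition 2.2 to the equation which expresses a given element as a product of $m$ norms. The equation is posed over a finite extension $L$ of the base field, because the definition of a norm closed field refers to all finite extensions.

*Construction 3.1: The generic solution.* Start from the following data:

(1a) a finite extension $L/B$ of degree $\ell$ and an element $a\in L^\times$;

(1b) finite Galois extensions $E_1,\ldots,E_m$ of $L$, with $m\ge1$, such that $E_1\otimes_L\cdots\otimes_LE_m$ is a field;

(1c) a finite Galois extension $\hat B$ of $B$ which contains $E_1,\ldots,E_m$.

Put $G=\mathrm{Gal}(\hat B/B)$. Let $\Sigma$ be the set of $B$-embeddings of $L$ into $\hat B$. For $\sigma\in\Sigma$ let $\Omega_{\sigma,j}$ be the set of embeddings of $E_j$ into $\hat B$ which extend $\sigma$. Form the disjoint unions $\Omega_\sigma=\bigsqcup_j\Omega_{\sigma,j}$ and $\Omega=\bigsqcup_\sigma\Omega_\sigma$. The group $G$ acts on $\Sigma$ and $\Omega$ by composition. Pulling functions back along the restriction map $\Omega\to\Sigma$ gives an exact sequence of $G$-modules, which defines $M$:

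$$(2)\qquad\qquad0\longrightarrow\mathbb Z^\Sigma\longrightarrow\mathbb Z^\Omega\longrightarrow M\longrightarrow0.$$

Let

$$R=\hat B[x_\omega\mid\omega\in\Omega]\Big/\Big(\prod_{\omega\in\Omega_\sigma}x_\omega-\sigma(a)\ \Big|\ \sigma\in\Sigma\Big).$$

Define the degree of $x_\omega$ to be the image in $M$ of the characteristic function of $\omega$. The relations are homogeneous of degree $0$. Eliminating one variable for each $\sigma$ identifies $R$ with the ring of Laurent polynomials in the remaining variables, whose degrees form a basis of $M$. Extend the action of $G$ from $\hat B$ to $R$ by $gx_\omega=x_{g\omega}$. We are then in Setup 2.1 and obtain a field $Q$ and a regular extension $B'=Q^G$ of $B$.

By regularity, $LB'=L\otimes_BB'$ and $E_jB'=E_j\otimes_BB'$ are fields. Galois descent identifies $E_jB'$ with the ring of $G$-equivariant maps $\bigsqcup_\sigma\Omega_{\sigma,j}\to Q$, by sending $y\otimes b$ to the map $\omega\mapsto\omega(y)b$. Let $x_j\in(E_jB')^\times$ correspond to the map $\omega\mapsto x_\omega$. The embedding $\sigma\otimes1$ of $LB'$ into $Q$ sends the norm of $x_j$ to $\prod_{\omega\in\Omega_{\sigma,j}}x_\omega$. Therefore,

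$$(3)\qquad\qquad\prod_{j=1}^mN_{E_jB'/LB'}(x_j)=a.\qquad ∎$$

LEMMA 3.2: *In Construction 3.1, let $H$ be a $p$-subgroup of $G$ with $H^1(H,M)\ne0$. Then $v_p(G:H)\ge m-\ell$.*

*Proof:* Denote stabilizers by subscripts. Since $\mathbb Z^\Omega$ is a permutation module, $H^1(H,\mathbb Z^\Omega)=0$. So, (2) gives

$$H^1(H,M)=\mathrm{Ker}\big(H^2(H,\mathbb Z^\Sigma)\to H^2(H,\mathbb Z^\Omega)\big).$$

By Shapiro's lemma, a class in $H^2(H,\mathbb Z^\Sigma)$ is determined by its components $\psi_\sigma\in H^2(H_\sigma,\mathbb Z)=\mathrm{Hom}(H_\sigma,\mathbb Q/\mathbb Z)$. For $\omega\in\Omega_\sigma$, the component at $\omega$ of its image is the restriction of $\psi_\sigma$ to $H_\omega$. Take a nonzero class in the kernel and a suitable multiple of one of its nonzero components. This gives $\sigma\in\Sigma$ and an epimorphism $\psi\colon H_\sigma\to\mathbb Z/p\mathbb Z$ with

$$(4)\qquad\qquad\psi(H_\omega)=0\quad\text{for all }\omega\in\Omega_\sigma.$$

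Extend $\sigma$ to $g\in G$ and put $\Delta_j=\mathrm{Gal}(gE_j/\sigma L)$. By (1b), the restriction map

$$\rho=(\rho_1,\ldots,\rho_m)\colon\ G_\sigma=\mathrm{Gal}(\hat B/\sigma L)\longrightarrow\Delta_1\times\cdots\times\Delta_m$$

is surjective. Each $\omega\in\Omega_{\sigma,j}$ has image $gE_j$, so $H_\omega=H_\sigma\cap\mathrm{Ker}(\rho_j)$. Put $H_j=\rho_j(H_\sigma)$. By (4), there is an epimorphism $\psi_j\colon H_j\to\mathbb Z/p\mathbb Z$ with $\psi=\psi_j\circ\rho_j$ on $H_\sigma$. Hence,

$$\rho(H_\sigma)\le\{(h_1,\ldots,h_m)\in H_1\times\cdots\times H_m\mid\psi_1(h_1)=\cdots=\psi_m(h_m)\}.$$

The group on the right has index $p^{m-1}$ in $H_1\times\cdots\times H_m$. Therefore, $p^{m-1}$ divides $(\rho(G_\sigma):\rho(H_\sigma))$, which divides $(G:H_\sigma)$.

Finally, $(H:H_\sigma)\le|\Sigma|=\ell$, so $v_p(H:H_\sigma)\le\ell-1$. Thus,

$$v_p(G:H)=v_p(G:H_\sigma)-v_p(H:H_\sigma)\ge m-\ell.\qquad ∎$$

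Proposition 2.2 and Lemma 3.2 combine to the following estimate.

COROLLARY 3.3: *In Construction 3.1, every central simple $B$-algebra $D$ and every prime number $p$ satisfy*

$$v_p(\mathrm{ind}\,D_{B'})\ \ge\ \min\big(v_p(\mathrm{ind}\,D),\ m-\ell+v_p(\mathrm{ind}\,D_{\hat B})\big).$$

## 4. Norm Closed Fields

In this section we prove Part (a) of the Main Theorem and derive the basic properties of norm closed fields.

A **norm problem** over a field $F$ is a triple $(L,X,a)$ in which $L$ is a finite extension of $F$, $X$ is an absolutely irreducible variety over $L$, and $a\in L^\times$. A regular extension $F'$ of $F$ **solves** the problem if $a\in N_1(X_{LF'}/LF')$. By Remark 1.1(c), each regular extension of $F'$ then solves it too.

We use the stability theorem [FrJ, Section 18.9], due in characteristic $0$ to Fried and Jarden: *every finitely generated regular extension $E/L$ has a transcendence base $\mathbf t$ such that the Galois closure of $E/L(\mathbf t)$ is regular over $L$.*

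LEMMA 4.1: *Every norm problem $(L,X,a)$ over $F$ is solved by a regular index preserving extension of $F$.*

*Proof:* We produce data for Construction 3.1 over a field of rational functions. The point is that $m$ can be increased without enlarging the constant field of $\hat B$.

PART A: *The choice of $m$.* Choose a transcendence base $\mathbf t=(t_1,\ldots,t_r)$ of $L(X)/L$ such that the Galois closure $E$ of $L(X)/L(\mathbf t)$ is regular over $L$. Let $Y$ be a variety over $L$ with function field $E$. It is absolutely irreducible.

Choose a finite Galois extension $F_1$ of $F$ which contains $L$ and over which $Y$ has a smooth rational point. Let $\Sigma$ be the set of $F$-embeddings of $L$ into $F_1$. Each $\sigma\in\Sigma$ extends to an automorphism of $F_1$. Hence, each of the varieties $Y_\sigma=Y\times_{L,\sigma}F_1$ has a smooth $F_1$-rational point. Put

$$(1)\qquad\qquad\ell=[L:F],\qquad m=\ell+[F_1:F].$$

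PART B: *The fields $B$ and $\hat B$.* Let $\mathbf s=(s_{jik})$ be independent variables, with $1\le j\le m$, $1\le i\le r$, and $1\le k\le\ell$. Put $B=F(\mathbf s)$. Choose a basis $w_1,\ldots,w_\ell$ of $L/F$. For $\sigma\in\Sigma$ let

$$t_{\sigma ji}=\sum_{k=1}^\ell\sigma(w_k)s_{jik}.$$

The matrix $(\sigma(w_k))$ is invertible. So, the $t_{\sigma ji}$ are algebraically independent over $F_1$ and generate $F_1(\mathbf s)$ over $F_1$. Let $\varphi_{\sigma j}\colon L(\mathbf t)\to F_1(\mathbf s)$ be the embedding which extends $\sigma$ and maps $t_i$ to $t_{\sigma ji}$. Define

$$\hat B=\bigotimes_{\sigma,j}\big(E\otimes_{L(\mathbf t),\varphi_{\sigma j}}F_1(\mathbf s)\big),$$

where the outer tensor product is taken over $F_1(\mathbf s)$.

The ring $\hat B$ is a localization of the tensor product over $F_1$ of the fields $F_1(Y_\sigma)$, each taken $m$ times. These fields are regular over $F_1$, so $\hat B$ is an integral domain. Being finite over $F_1(\mathbf s)$, it is a field. Thus,

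$$(2)\qquad\qquad\hat B=F_1(Z),\qquad\text{where }Z=\prod_{\sigma\in\Sigma}Y_\sigma^m.$$

Let $f$ be the irreducible polynomial of a primitive element of $E/L(\mathbf t)$. Then $\hat B$ is the splitting field over $F_1(\mathbf s)$ of $\prod_{\sigma,j}\varphi_{\sigma j}(f)$. The group $\mathrm{Gal}(F_1(\mathbf s)/B)$ permutes the factors of this polynomial, so its coefficients lie in $B$. Therefore, $\hat B/B$ is Galois.

PART C: *Solving the problem.* Let $\sigma_0\in\Sigma$ be the inclusion. The image of $\varphi_{\sigma_0j}$ lies in $L(\mathbf s)$. Put

$$E_j=E\otimes_{L(\mathbf t),\varphi_{\sigma_0j}}L(\mathbf s),\qquad j=1,\ldots,m.$$

The tensor product of $E_1,\ldots,E_m$ over $L(\mathbf s)$ embeds into $\hat B$, so it is a field. Each $E_j$ is Galois over $L(\mathbf s)$. Moreover, $L(X)\subseteq E$ embeds over $L$ into $E_j$, so $X(E_j)\ne\emptyset$.

Apply Construction 3.1 to the extension $L(\mathbf s)/B$, the element $a$, and the fields $E_1,\ldots,E_m,\hat B$. Denote the resulting field $B'$ by $F'$. It is regular over $B$, hence over $F$. By (3) of Section 3, $a$ is a product of norms from the fields $E_jF'$ to $LF'$. Thus, $F'$ solves $(L,X,a)$.

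PART D: *Indices.* Let $D$ be a central simple $F$-algebra and $p$ a prime number. By Remark 1.2(d), $\mathrm{ind}(D_B)=\mathrm{ind}(D)$. The variety $Z$ has a smooth $F_1$-rational point, so (2) and Remark 1.2(d) give $\mathrm{ind}(D_{\hat B})=\mathrm{ind}(D_{F_1})$. By (1) and Remark 1.2(b),

$$m-\ell+v_p(\mathrm{ind}\,D_{\hat B})\ \ge\ v_p([F_1:F])+v_p(\mathrm{ind}\,D_{F_1})\ \ge\ v_p(\mathrm{ind}\,D).$$

Corollary 3.3, applied to $D_B$, now gives $v_p(\mathrm{ind}\,D_{F'})\ge v_p(\mathrm{ind}\,D)$. This holds for all $p$, and $\mathrm{ind}(D_{F'})$ divides $\mathrm{ind}(D)$. Hence, the two indices are equal. ∎

LEMMA 4.2: *Every field $F$ has a regular index preserving extension $F^\sharp$ which solves all norm problems over $F$.*

*Proof:* List the norm problems over $F$, up to isomorphism, as $(L_\alpha,X_\alpha,a_\alpha)$, where $\alpha$ ranges over the ordinals below some ordinal $\kappa$. We define an ascending chain $(F_\alpha)_{\alpha\le\kappa}$ of regular index preserving extensions of $F$, starting with $F_0=F$.

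At a limit ordinal take the union, which is again regular and index preserving (Remark 1.2(c)). Given $F_\alpha$, the triple $(L_\alpha F_\alpha,\ X_\alpha\times_{L_\alpha}L_\alpha F_\alpha,\ a_\alpha)$ is a norm problem over $F_\alpha$. Let $F_{\alpha+1}$ be the solution supplied by Lemma 4.1. Then $F^\sharp=F_\kappa$ has the required properties. ∎

THEOREM 4.3: *Every field $k$ has a regular index preserving extension $K$ which is norm closed.*

*Proof:* Put $k_0=k$, $k_{n+1}=k_n^\sharp$, and $K=\bigcup_nk_n$. Then $K/k$ is regular and index preserving, and $K$ is regular over each $k_n$.

A norm problem $(L,X,a)$ over $K$ is given by finitely many elements of $K$. So, it is the base change of a norm problem over some $k_n$. The latter is solved by $k_{n+1}$, hence by $K$. This means that $a\in N_1(X/L)$. ∎

The next result describes what norm closedness implies for arbitrary proper schemes. The proof of (a) is a simple case of the dévissage used in [Wit].

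PROPOSITION 4.4: *Let $K$ be a norm closed field.*

(a) *$K$ is strongly $C_1^1$.*

(b) $\mathrm{cd}(K)\le2$.

*Proof of (a):* Let $L/K$ be a finite extension and $X$ a proper $L$-scheme. For each closed subvariety $Z$ of $X$, let $\nu_Z\colon\tilde Z\to X$ be the normalization of $Z$ followed by the inclusion. Let $L_Z$ be the algebraic closure of $L$ in $L(Z)$. Then $\tilde Z$ is an absolutely irreducible variety over $L_Z$, so $N_1(\tilde Z/L_Z)=L_Z^\times$. By Remark 1.1(a), $N_1(X/L)$ contains $N_{L_Z/L}(L_Z^\times)$. Therefore, $[L_Z:L]$ annihilates $L^\times/N_1(X/L)$.

The sheaf $\nu_{Z*}\mathcal O_{\tilde Z}$ has support $Z$ and length $1$ at the generic point of $Z$. By induction on the dimension of the support, these sheaves generate the Grothendieck group of coherent sheaves on $X$. Their cohomology groups are vector spaces over $L_Z$, so $[L_Z:L]$ divides $\chi(X,\nu_{Z*}\mathcal O_{\tilde Z})$.

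Thus, for each coherent sheaf $\mathcal F$, the integer $\chi(X,\mathcal F)$ is a $\mathbb Z$-linear combination of the degrees $[L_Z:L]$. Hence, it annihilates $L^\times/N_1(X/L)$.

*Proof of (b):* By a theorem of Merkurjev and Suslin [Ser, II.4.5], a perfect field has cohomological dimension at most $2$ if and only if the reduced norm is surjective for all central simple algebras over all of its finite extensions.

Let $A$ be a central simple algebra over a finite extension $L$ of $K$ and let $X$ be its Severi–Brauer variety. Norms from finite splitting fields of $A$ are reduced norms of $A$ [GiS, Section 2.6]. Hence, $L^\times=N_1(X/L)\subseteq\mathrm{Nrd}(A^\times)$. ∎

## 5. Diagonal Forms

Large indices prevent diagonal forms from having zeros in extensions of small degree. The link is the classical linearization of a diagonal form by a generalized Clifford algebra.

Let $k=\mathbb C(a_0,b_0,a_1,b_1,\ldots)$, where the $a_i$ and $b_i$ are independent variables. Put $c_i=b_0\cdots b_{i-1}a_i$. For $d\ge2$ and $n\ge1$ let $X_{d,n}\subseteq\mathbb P^n_k$ be the hypersurface $\sum_{i=0}^nc_iY_i^d=0$.

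Choose a primitive $d$th root of unity $\zeta$. For $n\ge0$ let $D_{d,n}$ be the $k$-algebra generated by $\alpha_0,\beta_0,\ldots,\alpha_n,\beta_n$, subject to

$$\alpha_i^d=a_i,\qquad\beta_i^d=b_i,\qquad\beta_i\alpha_i=\zeta\alpha_i\beta_i,$$

and to the rule that generators with distinct subscripts commute. It is a tensor product of $n+1$ symbol algebras, so it is central simple of degree $d^{n+1}$. It is also a central localization of a skew polynomial ring in the $\alpha_i$ and $\beta_i$, so it has no zero divisors. Thus, $D_{d,n}$ is a division algebra.

LEMMA 5.1: *Let $K$ be an index preserving extension of $k$. Then $N_0(X_{d,n}/K)\subseteq d\mathbb Z$ for all $d\ge2$ and $n\ge1$.*

*Proof:* Write $D=D_{d,n}$ and put $z_i=\beta_0\cdots\beta_{i-1}\alpha_i$. Then $z_i^d=c_i$, and $z_jz_i=\zeta z_iz_j$ for $i<j$. Elements $u,v$ with $vu=\zeta uv$ satisfy $(u+v)^d=u^d+v^d$. Induction therefore gives the identity

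$$(1)\qquad\qquad\Big(\sum_{i=0}^nY_iz_i\Big)^d=\sum_{i=0}^nc_iY_i^d$$

in $D[Y_0,\ldots,Y_n]$.

Let $E$ be a finite extension of $K$ and $(y_0:\cdots:y_n)\in X_{d,n}(E)$. Put $z=\sum_iy_iz_i\in D_E$. By (1), $z^d=0$. Choose $i$ with $y_i\ne0$. Differentiating (1) with respect to $Y_i$ gives

$$(2)\qquad\qquad\sum_{h=0}^{d-1}z^hz_iz^{d-1-h}=dc_iy_i^{d-1}\in E^\times.$$

Let $I=\{v\in D_E\mid zv=0\}$. This is a right ideal of $D_E$. For $v\in I$, (2) gives $dc_iy_i^{d-1}v=z^{d-1}z_iv$. Thus, $I\subseteq z^{d-1}D_E$. Hence, all Jordan blocks of left multiplication by $z$ on $D_E$ have size $d$, and $\dim_E(I)=d^{2n+2}/d$.

By Remark 1.2(a), $\mathrm{ind}(D_E)$ divides $d^n$. On the other hand, $\mathrm{ind}(D_K)=d^{n+1}$. By Remark 1.2(b), $d$ divides $[E:K]$. ∎

## 6. Separation of the Properties $C_i^q$

Sections 4 and 5 already give a field which is $C_1^1$ but not $C_j^0$ for any $j$. To raise $q$ we pass to Laurent series. Lemma 1.3 carries the negative property along. The positive one is carried along by the following result, which we quote in equal characteristic $0$.

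PROPOSITION 6.1 (Wittenberg [Wit, Thm. 4.2]): *Let $F$ be a field of characteristic $0$ and let $q\ge1$. If $F$ is strongly $C_1^{q-1}$, then $F((u))$ is strongly $C_1^q$.*

We also use that $\mathrm{cd}(F((u)))=\mathrm{cd}(F)+1$ when $\mathrm{cd}(F)$ is finite [Ser, II.4.3].

THEOREM 6.2: *Let $k$ and $X_{d,n}$ be as in Section 5. For each $q\ge1$ there is an extension $K^{(q)}$ of $k$ with these properties:*

(1a) *$K^{(q)}$ is strongly $C_1^q$, hence $C_i^q$ for all $i\ge1$.*

(1b) $\mathrm{cd}(K^{(q)})=q+1$.

(1c) *$K^M_{q-1}(K^{(q)})/N_{q-1}(X_{d,n}/K^{(q)})$ maps onto $\mathbb Z/d\mathbb Z$ for all $d\ge2$ and $n\ge1$.*

(1d) *$K^{(q)}$ is not $C_j^r$ for any $j\ge0$ and $r<q$.*

*Proof:* Theorem 4.3 gives a norm closed index preserving extension $K$ of $k$. Put

$$K^{(q)}=K((u_1))\cdots((u_{q-1})).$$

By Proposition 4.4(a), $K^{(1)}=K$ is strongly $C_1^1$. Repeated use of Proposition 6.1, followed by Remark 1.1(b), gives (1a).

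By Proposition 4.4(b), $\mathrm{cd}(K)\le2$. The algebras $D_{d,n}$ remain division algebras over $K$, so $\mathrm{Br}(K)\ne0$ and $\mathrm{cd}(K)=2$. This gives (1b).

For $q=1$, (1c) is Lemma 5.1. The general case follows by $q-1$ applications of Lemma 1.3.

Finally, take $d=2$ and $n=2^j$ in (1c). This shows that $K^{(q)}$ is not $C_j^{q-1}$. By Remark 1.1(b), it is not $C_j^r$ for any $r\le q-1$. ∎

Theorem 6.2 is Part (b) of the Main Theorem. Part (c) follows from it, apart from one case which comes from [CoM].

THEOREM 6.3: *Let $0\le i<j\le n$. Then there is a field which is $C_i^{n-i}$ but not $C_j^{n-j}$.*

*Proof:* Suppose first that $i\ge1$. Put $q=n-i$. Then $q\ge1$ and $n-j<q$. By (1a) and (1d), $K^{(q)}$ is the desired field.

Now suppose $i=0$. Every field $F$ with $\mathrm{cd}(F)\le n$ is $C_0^n$. Indeed, let $F\subseteq L\subseteq E$ be finite extensions and put $e=[E:L]$. Then $\mathrm{cd}(L)\le n$, so corestriction maps $H^n(E,\mu_e^{\otimes n})$ onto $H^n(L,\mu_e^{\otimes n})$. By the norm residue theorem [Voe], $N_{E/L}\colon K_n^M(E)\to K_n^M(L)$ is surjective modulo $e$. Its image contains $eK_n^M(L)$, so it is surjective.

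If $j\ge2$, take $F=K^{(n-1)}$ and apply (1b) and (1d).

If $j=1$, use the theorem of [CoM]: there are a field $F_0$ of characteristic $0$ with $\mathrm{cd}(F_0)=1$ and a cubic surface $X\subseteq\mathbb P^3_{F_0}$ with $N_0(X/F_0)=3\mathbb Z$. The field $F=F_0((u_1))\cdots((u_{n-1}))$ has cohomological dimension $n$. By Lemma 1.3, it is not $C_1^{n-1}$. ∎

The field $K^{(1)}$ has infinite $u$-invariant, and for each prime $p$ it carries algebras of period $p$ and arbitrarily large index. Since Lemma 4.2 preserves all indices, it can also be inserted into Merkurjev's construction to prescribe a finite $u$-invariant.

THEOREM 6.4: *For each $m\ge1$ there is a norm closed field, and in particular a $C_1^1$ field, of $u$-invariant $2m+2$.*

*Proof:* Let $D=D_{2,m-1}$. It is a division algebra of degree $2^m$ over $k$ and a tensor product of $m$ quaternion algebras.

We use Merkurjev's index reduction theorem [Mer]: a central division algebra over $F$ remains a division algebra over the function field $F(\varphi)$ of a nondegenerate quadratic form $\varphi$ of dimension at least $3$, unless it contains a homomorphic image of the even Clifford algebra of $\varphi$. If $\dim(\varphi)=2m+3$, the even Clifford algebra is central simple of degree $2^{m+1}$. So, if $D_F$ is a division algebra, then so is $D_{F(\varphi)}$.

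Let $F$ be an extension of $k$ over which $D$ is a division algebra. Transfinite induction, as in Lemma 4.2, gives a regular extension $F^*$ of $F$ over which $D$ is still a division algebra and all $F$-forms of dimension $2m+3$ are isotropic.

Put $k_0=k$, $k_{n+1}=(k_n^\sharp)^*$, and $K=\bigcup_nk_n$. The argument of Theorem 4.3 shows that $K$ is norm closed. By construction, $D_K$ is a division algebra and $u(K)\le2m+2$.

As a product of $m$ quaternion algebras, $D_K$ represents the Clifford invariant of a form of dimension $2m+2$ with trivial discriminant [Mer]. If this form were isotropic, $D_K$ would represent the Clifford invariant of a form of dimension $2m$ with trivial discriminant. Its index would then be at most $2^{m-1}$, a contradiction. Hence, $u(K)=2m+2$. ∎
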